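# Sharp codimension growth of finite-dimensional associative and Lie algebras with an arbitrary Hopf action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional non-nilpotent associative or Lie algebra in characteristic $0$, and let an arbitrary Hopf algebra $H$ act on $A$. We prove that the codimensions of the polynomial $H$-identities of $A$ lie between two constant multiples of $n^td^n$, where $d$ is a positive integer and $t\in\frac12\mathbb Z$. This proves the Amitsur–Bahturin conjecture for associative algebras and for Lie algebras, and it determines the polynomial factor.

## 1. Introduction

Let $F$ be a field of characteristic $0$ and $H$ a Hopf algebra over $F$, with counit $\varepsilon$ and antipode $S$. An *$H$-module algebra* is an algebra $A$ with an $H$-module structure such that $h(ab)=(h_{(1)}a)(h_{(2)}b)$. Its codimension $c_n^H(A)$ is the dimension of the span of the multilinear maps $A^n\to A$ given by the products of $h_1x_1,\dots,h_nx_n$ ($h_i\in H$), in any order and with any bracketing. For $H=F$ this is the ordinary codimension $c_n(A)$. For $H=U(\mathfrak g)$ it is the differential codimension.

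### Known results

Gordienko and Kochetov [GK, Theorem 7] proved that
$$C_1n^{r_1}d^n\le c_n^H(A)\le C_2n^{r_2}d^n,\qquad d\in\mathbb N, \tag{$*$}$$
when $A$ is a finite-dimensional non-nilpotent associative or Lie algebra and $H=U(\mathfrak g)$, with $\mathfrak g$ finite-dimensional semisimple. The strongest related results I know are the following.

* **Associative algebras.** The bounds $(*)$ hold if the Jacobson radical is $H$-stable [G1]. An integer exponent $\lim\sqrt[n]{c_n^H(A)}$ also exists if $H$ is an iterated Ore extension of a finite-dimensional semisimple Hopf algebra by skew-primitive elements [G2]. For finite-dimensional semisimple $H$, it exists even for infinite-dimensional PI-algebras [Ka].
* **Lie algebras.** Zaicev [Z] treated $H=F$. The bounds $(*)$ hold for "$H$-nice" algebras, which have $H$-stable radicals and $H$-stable Levi and Wedderburn–Mal'cev decompositions [G3]. They also hold if the solvable radical is nilpotent and $H$-stable [G4]. The exponent of an algebra that is simple with respect to a Taft algebra action was found in [G5].
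* **Derivations.** The differential exponent equals the ordinary one for finite-dimensional associative algebras [R] and for $U(\mathfrak g)$-nice Lie algebras [G4].
* **The polynomial factor.** One can take $r_1=r_2\in\frac12\mathbb Z$ for affine associative PI-algebras without an action ([BR], [GZ]; see [AJK] for the value), or with a grading by a finite group [Sh].

The *Amitsur–Bahturin conjecture* says that an integer exponent exists for every Hopf algebra $H$ and every finite-dimensional associative [G2, Conjecture 1.2] or Lie [G5, Conjecture 1.1] $H$-module algebra.

### New results

**Theorem A.** *Let $H$ be any Hopf algebra over a field of characteristic $0$. Let $A$ be a finite-dimensional non-nilpotent associative or Lie $H$-module algebra. There exist an integer $d\ge1$, a number $t\in\frac12\mathbb Z$ and constants $C_1,C_2>0$ such that*
$$C_1n^td^n\le c_n^H(A)\le C_2n^td^n\qquad\text{for all }n\ge1.$$

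Thus both conjectures hold, and one can take $r_1=r_2$ in $(*)$. Nothing is assumed about $\dim H$, the antipode or the radicals of $A$. To my knowledge, the equality $r_1=r_2$ is new even for ordinary identities of finite-dimensional Lie algebras. Formulas for $d$ and $t$ are given in Theorem B.

**Corollary.** *Let $A$ be as in Theorem A.*

1. *If $F$ is algebraically closed and $A$ is $H$-simple, then $d=\dim A$.*
2. *If $H=U(\mathfrak g)$ for an arbitrary Lie algebra $\mathfrak g$, then $d$ is the ordinary PI-exponent of $A$.*

The associative case of (2) is Rizzo's theorem [R].

The main new tool is a dimension inequality for $H$-submodules (Section 3), which replaces invariant structure theory. Through invariant theory it shows that a power of the determinant is a trace polynomial (Section 4). Sections 5–7 derive the exact order of growth.

Several ideas are borrowed. Section 3 uses the supermodularity argument of Harder–Narasimhan theory; see [Ba] for another application to Hopf algebras. Tensoring with finite-dimensional comodules is a device used by Skryabin [Sk]. Section 4 uses King's form of semistability [Ki], and Section 5 counts leading monomials in the manner of Okounkov. Absorbing traces into polynomials goes back to Razmyslov and Kemer. Section 6 plays the role that [GZ] plays for ordinary associative identities.

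## 2. The formula

Extension of scalars does not change codimensions, so we assume from now on that $F$ is algebraically closed. The letters $C,c$ denote positive constants independent of $n$. We write $a_n\asymp b_n$ if $c\,b_n\le a_n\le Cb_n$ for large $n$.

An *$(H,A)$-module* is a finite-dimensional $H$-module $V$ with a homomorphism $\rho:A\to\operatorname{End}V$, of associative or Lie algebras respectively, such that
$$h\rho(a)=\rho(h_{(1)}a)h_{(2)}. \tag{1}$$
A *letter* is a function $\rho(hx_j)$ of a variable $x_j\in A$. A *word* is a product of letters followed by an operator from $H$. By (1), every product of letters and operators from $H$ is a linear combination of words. Let $W_n$ be the space of functions spanned by the words containing each of $x_1,\dots,x_n$ exactly once, and put $w_n=\dim W_n$.

We assume that $\rho(A)$ does not act nilpotently, so $w_n>0$ for all $n$. It suffices to prove $w_n\asymp n^td^n$, for the following reasons.

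* If $A$ is a Lie algebra, take the adjoint module. The Jacobi identity gives $c_{n+1}^H(A)=w_n$.
* If $A$ is associative, take $V=A\oplus F1$ with $h1=\varepsilon(h)1$, and let $\rho$ be left multiplication. Then $\rho$ is injective, and $c_n^H(A)\le w_n\le(\dim V)^2c_n^H(A)$.

Let $B\subseteq\operatorname{End}V$ be the unital algebra generated by $\rho(A)$ and the operators from $H$. Fix an ordinary Wedderburn–Mal'cev decomposition
$$B=B_1\oplus\dots\oplus B_r\oplus J,\qquad B_i=\operatorname{End}V_i,\qquad J^p=0.$$
Let $e_i$ be the identity of $B_i$ and $\pi_i:B\to B_i$ the projection. The $V_i$ are simple $(H,A)$-modules. Since $\rho(ha)=h_{(1)}\rho(a)S(h_{(2)})$, the ideal $K_i=\ker\pi_i\rho$ of $A$ is $H$-stable.

Call a nonempty set $T\subseteq\{1,\dots,r\}$ *linked* if $e_{i_1}Be_{i_2}\cdots Be_{i_k}\ne0$ for some ordering $i_1,\dots,i_k$ of $T$. Put
$$K_T=\bigcap_{i\in T}K_i,\qquad d=\max_{T\text{ linked}}\dim A/K_T. \tag{2}$$
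We have $d\ge1$ because $\rho(A)\not\subseteq J$. A linked set attaining the maximum is called *dominant*.

**Traces.** For dominant $T$, let $R^T$ be the unital algebra of functions generated by the $\operatorname{tr}\pi_i(w)$, where $i\in T$ and $w$ is a word. These functions depend only on the images of the variables in $A/K_T$. Let $R_n^T$ be the part of $R^T$ that is multilinear in $x_1,\dots,x_n$. Proposition 6 will define $\gamma_T\in\frac12\mathbb Z$ such that $\dim R_n^T\asymp n^{\gamma_T}d^n$ along an arithmetic progression.

**Tails.** A *monomial* is a product of letters and *constants* (elements of $B$) in which each variable occurs exactly once. Let $G_n(T,q)$ be the space of functions spanned by the monomials in $x_1,\dots,x_n$ whose constant factors include every $e_i$, $i\in T$, and at least $q$ elements of $J$. It is an $S_n$-module, and it is zero for $q\ge p$.

Write $[\lambda]$ for the simple $S_n$-module of a partition $\lambda$, and $f^\lambda$ for its dimension. The *tail* of $\lambda$ is $\sum_{i>d}\lambda_i$. For dominant $T$, let $s_T$ be the largest tail of a constituent of any $G_n(T,0)$, $n\ge0$. It exists by Lemma 1(c) below, since $G_0(T,0)\neq0$.

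**Theorem B.** *We have $w_n\asymp n^td^n$, where $d$ is given by (2) and*
$$t=\max_{T\text{ dominant}}(s_T+\gamma_T).$$

For a subspace $K\subseteq A$, let $\Phi_n(K,j)$ be the space of multilinear maps $A^n\to B$ that vanish whenever more than $j$ arguments lie in $K$.

**Lemma 1.**

(a) *Fix a basis of $A$ and a number $N$. There is $N'$, independent of $n$, such that every monomial in $x_1,\dots,x_n$ with at most $N$ constants is a linear combination of functions $g(x_1,\dots,x_n,b_1,\dots,b_m)$, where $m\le N'$, $g\in W_{n+m}$ and the $b_i$ are basis vectors. Hence these monomials span a space of dimension at most $C\sum_{m\le N'}w_{n+m}$.*

(b) *If $\dim A/K\le d$, all constituents of $\Phi_n(K,j)$ have tail at most $j$. Moreover, $\dim\Phi_n(K,j)\le Cn^j(\dim A/K)^{n-j}$ for $n>j$.*

(c) *All constituents of the span of the monomials have tail less than $p$.*

*Proof.* (a) The algebra $B$ is spanned by the values of words of bounded length at basis vectors. Substitute these for the constants and use (1).

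(b) For $n\le j$ the assertion about tails is trivial. For $n>j$ the space is spanned by the $S_n$-translates of $(K^\perp)^{\otimes(n-j)}\otimes(A^*)^{\otimes j}\otimes B$. This gives the dimension bound. The constituents of $(K^\perp)^{\otimes(n-j)}$ have at most $d$ rows, so the branching rule bounds the tails.

(c) Write each letter $y$ as $\sum_i\pi_i(y)$ plus a $J$-valued function, and expand. A nonzero term has fewer than $p$ of the $J$-valued factors, and the indices $i$ occurring in it lie in a linked set $T$. So the term belongs to $\Phi_n(K_T,p-1)$, and (b) applies. ∎

## 3. A dimension inequality for $H$-submodules

**Lemma 2.** *Let $M,N$ be finite-dimensional $H$-modules, $\psi:N\to U$ a linear map to a vector space, and $\alpha\in\mathbb R$. Put*
$$\delta(X)=\alpha\dim X-\dim\psi(X),$$
*and let $\delta_0$ be the maximum of $\delta$ over the $H$-submodules $X\subseteq N$. Then every $H$-submodule $Y$ of $M\otimes N$ or of $N\otimes M$ satisfies*
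$$\alpha\dim Y-\dim\psi(Y)\le\delta_0\dim M,$$
*where $\psi$ acts on the factor $N$.*

*Proof.* **Step 1: invertible operators.** Every finite subset of $H$ lies in a finite-dimensional subcoalgebra. So there is a finite-dimensional subcoalgebra $D\ne0$ with the same image in $\operatorname{End}N$ as $H$. For an $H$-module $E$, define an operator on $E\otimes D$ by
$$\Omega_E(v\otimes h)=h_{(2)}v\otimes h_{(1)}.$$
Its inverse is $v\otimes h\mapsto S(h_{(2)})v\otimes h_{(1)}$. We have $\Omega_{E\otimes E'}=\Omega_E\Omega_{E'}$ on $E\otimes E'\otimes D$.

If $Y\subseteq M\otimes N$, put $P=\Omega_M$ and $Q=\Omega_N$. If $Y\subseteq N\otimes M$, put $P=\Omega_M^{-1}$ and $Q=\Omega_N^{-1}$. In both cases
$$PQ(Y\otimes D)=Y\otimes D. \tag{3}$$
A subspace $X\subseteq N$ satisfies $Q(X\otimes D)=X\otimes D$ if and only if it is an $H$-submodule. For "only if", apply $1\otimes\varepsilon$ to $\Omega_N(X\otimes D)$. From now on the order of tensor factors is immaterial.

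**Step 2: averaging.** Let $Z$ be any finite-dimensional vector space and $X\subseteq Z\otimes N$ any subspace. Let $Q_i$ denote $Q$ acting on $N$ and the $i$-th factor of $D^{\otimes k}$, and define $P_i$ similarly. Put
$$\ell_k(X)=(\dim D)^{-k}\dim\psi\bigl(Q_k\cdots Q_1(X\otimes D^{\otimes k})\bigr).$$
Then $0\le\ell_k(X)\le\dim X$. Fix a Banach limit $\operatorname{LIM}$, that is, a positive shift-invariant linear extension of $\lim$ to all bounded real sequences. Put
$$\tilde\delta(X)=\alpha\dim X-\operatorname{LIM}_k\ell_k(X).$$
This function has the following four properties.

(i) $\tilde\delta(X)+\tilde\delta(X')\le\tilde\delta(X\cap X')+\tilde\delta(X+X')$. Indeed, the dimension of the image under a fixed linear map is a submodular function of the subspace.

(ii) There are $X_1,\dots,X_{\dim Z}\subseteq N$ with $\dim X=\sum\dim X_i$ and $\tilde\delta(X)\le\sum\tilde\delta(X_i)$. To see this, take a complete flag $(Z_i)$ in $Z$, and let $X_i$ be the image of $X\cap(Z_i\otimes N)$ in $(Z_i/Z_{i-1})\otimes N\cong N$. The map $\psi Q_k\cdots Q_1$ does not act on $Z$. So the $i$-th graded piece of the image of $X\otimes D^{\otimes k}$ contains the image of $X_i\otimes D^{\otimes k}$. Hence $\ell_k(X)\ge\sum\ell_k(X_i)$.

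(iii) For $X\subseteq N$, with $Z=D$ on the left-hand side,
$$\tilde\delta(X\otimes D)=\tilde\delta(Q(X\otimes D))=\dim D\cdot\tilde\delta(X).$$
Indeed, the values of $\ell_k$ on these two spaces are $\dim D\cdot\ell_k(X)$ and $\dim D\cdot\ell_{k+1}(X)$.

(iv) We have $\tilde\delta(X)=\delta(X)$ for $H$-submodules $X\subseteq N$, and $\tilde\delta(Y)=\alpha\dim Y-\dim\psi(Y)$. The first assertion is immediate. For the second, note that $P_i$ commutes with $Q_j$ for $i\ne j$. So (3) gives
$$Q_k\cdots Q_1(Y\otimes D^{\otimes k})=(P_k\cdots P_1)^{-1}(Y\otimes D^{\otimes k}).$$
The $P_i$ are invertible and commute with $\psi$, so $\ell_k(Y)=\dim\psi(Y)$.

**Step 3: almost maximal subspaces are submodules.** Let $m$ be the supremum of $\tilde\delta$ over all subspaces of $N$. Let $j$ be the largest integer for which the supremum over $j$-dimensional subspaces equals $m$. Then there is $\eta>0$ with $\tilde\delta(X)\le m-\eta(\dim X-j)$ for all $X\subseteq N$. By (ii), every $X\subseteq Z\otimes N$ satisfies
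$$\tilde\delta(X)\le m\dim Z,\qquad \tilde\delta(X)\le m\dim Z-\eta(\dim X-j\dim Z). \tag{4}$$

Take $X\subseteq N$ of dimension $j$, and put $X'=X\otimes D$ and $X''=Q(X')$. By (i), (iii) and (4),
$$2\dim D\cdot\tilde\delta(X)\le2m\dim D-\eta\dim\bigl((X'+X'')/X'\bigr).$$
If $\tilde\delta(X)>m-\eta/(2\dim D)$, this forces $X''=X'$. Then $X$ is an $H$-submodule, and $\tilde\delta(X)=\delta(X)\le\delta_0$. There are such $X$ with $\tilde\delta(X)$ arbitrarily close to $m$, so $m\le\delta_0$. Now apply (iv) and the first inequality in (4) to $Y$. ∎

**Proposition 3.** *Let $E$ be a finite-dimensional $H$-module algebra, and let $\psi:E\to\mathcal S$ be a homomorphism onto a simple algebra. No $H$-action on $\mathcal S$ is assumed. If $\ker\psi$ contains no nonzero $H$-submodule, then every $H$-submodule $X\subseteq E$ satisfies*
$$\frac{\dim X}{\dim E}\le\frac{\dim\psi(X)}{\dim\mathcal S}.$$

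*Proof.* Use Lemma 2 with $M=N=E$ and $\alpha=\dim\mathcal S/\dim E$. We must show that $\delta_0\le0$. Let $X$ be an $H$-submodule of largest dimension with $\delta(X)=\delta_0$.

Multiplication $E\otimes E\to E$ is $H$-linear. Hence $X'=X+EX$ is an $H$-submodule, and so is the kernel $Y$ of the surjection $E\otimes X\to X'/X$. The surjection
$$E\otimes\psi(X)\to\psi(X')/\psi(X),\qquad a\otimes s\mapsto\psi(a)s,$$
kills $(1\otimes\psi)Y$. Therefore
$$\delta(X')-\delta(X)\ge\delta_0\dim E-\bigl(\alpha\dim Y-\dim(1\otimes\psi)Y\bigr)\ge0.$$
So $X'=X$. The same argument with $X\otimes E$ gives $XE\subseteq X$.

Thus $X$ is an ideal, and $\psi(X)$ is $0$ or $\mathcal S$. In the first case $X=0$ and $\delta_0=0$. In the second, $\delta_0=\alpha\dim X-\dim\mathcal S\le0$. ∎

## 4. A power of the determinant is a trace polynomial

Fix a dominant set $T$, and put $\bar A=A/K_T$ and $\bar V=\bigoplus_{i\in T}V_i$. Then $\dim\bar A=d$, and $\bar A$ acts faithfully on $\bar V$.

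In this section, a filtration of a space $X$ is a descending chain $(X^j)_{j\in\mathbb Z}$ with $X^j=X$ for $j\ll0$ and $X^j=0$ for $j\gg0$. Its degree is
$$\deg X=\sum_jj\dim(X^j/X^{j+1})=\sum_{j\ge1}\bigl(\dim X^j+\dim X^{1-j}-\dim X\bigr). \tag{5}$$
With the induced filtrations, $\deg X=\deg X'+\deg X/X'$ for any subspace $X'$.

**Proposition 4.** *Suppose that $\bar A$ and $\bar V$ are filtered by $H$-submodules and that $\bar A^j\bar V^k\subseteq\bar V^{j+k}$ for all $j,k$. Then $\deg\bar A\le0$.*

*Proof.* For an ideal $P$ of $\bar A$, its *core* $\{a:Ha\subseteq P\}$ is the largest $H$-submodule of $P$. The core is again an ideal.

Let $\pi$ be the representation of $\bar A$ on the direct sum of the composition factors of $\bar V$ as an ordinary $\bar A$-module. The core $P$ of $\ker\pi$ acts nilpotently on $\bar V$. So $PV_i$ is a proper $(H,A)$-submodule of $V_i$, and is therefore zero. Hence $P=0$.

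The algebra $\pi(\bar A)$ has a faithful completely reducible representation. In the associative case it is a direct sum of matrix algebras. In the Lie case it is a direct sum of simple ideals and a centre, and the centre acts by scalars on each composition factor.

We prove that $\deg I\le0$ for every $H$-stable ideal $I$ of $\bar A$, by induction on $\dim I$.

*Case 1: every homomorphism of $\bar A$ onto a simple algebra kills $I$.* Here simple algebras have nonzero product. Then $\pi(I)$ is zero in the associative case and central in the Lie case. In either case it contains no nonzero nilpotent operator. The elements of the filtration term $I^1$ act nilpotently on $\bar V$, so $\pi(I^1)=0$. Since $I^1$ is an $H$-submodule, $I^1=0$. Hence $\deg I\le0$.

*Case 2: $\psi(I)\neq0$ for a homomorphism $\psi$ of $\bar A$ onto a simple algebra $\mathcal S$.* Then $\psi(I)=\mathcal S$. Let $I'$ be the core of $I\cap\ker\psi$. Proposition 3 applies to the map $E=I/I'\to\mathcal S$.

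Let $a\in I^j$ and $b\in I^{1-j}$. In the associative case, $ab$ raises the filtration of $\bar V$ and so is nilpotent. In the Lie case, $\operatorname{ad}a\operatorname{ad}b$ raises the induced filtration of $\operatorname{End}\bar V$. It is therefore nilpotent on $\bar A\subseteq\operatorname{End}\bar V$, and hence on $\mathcal S$.

Thus $\psi(I^j)$ and $\psi(I^{1-j})$ are orthogonal for the matrix trace form or the Killing form of $\mathcal S$, respectively. This form is nondegenerate, so
$$\dim\psi(I^j)+\dim\psi(I^{1-j})\le\dim\mathcal S.$$
Proposition 3 now gives $\dim E^j+\dim E^{1-j}\le\dim E$. So $\deg E\le0$ by (5). By induction, $\deg I=\deg I'+\deg E\le0$. ∎

Fix a basis of $\bar A$. Let $\det(x_1,\dots,x_d)$ be the determinant of the coordinates of $x_1,\dots,x_d\in\bar A$.

**Proposition 5.** *For some $k\ge1$ we have $\det^k\in R^T$.*

*Proof.* We use the Hilbert–Mumford theorem in the following form [Ke, Theorem 1.4]. Let a reductive group $G$ act on an affine variety, and suppose that the closure of an orbit $Gy$ meets a closed $G$-stable set $Z$. Then $\lim_{z\to0}\chi(z)y$ exists and lies in $Z$ for some one-parameter subgroup $\chi$.

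Choose $h_1,\dots,h_l$ spanning the image of $H$ in $\operatorname{End}\bar A\times\operatorname{End}\bar V$. Put
$$G=GL(\bar A)\times\prod_{i\in T}GL(V_i),$$
$$\mathcal X=(\operatorname{End}\bar A)^l\oplus\bigoplus_{i\in T}\Bigl((\operatorname{End}V_i)^l\oplus\operatorname{Hom}(\bar A,\operatorname{End}V_i)\Bigr).$$
The operators $h_j$ and the maps $\pi_i\rho$ define a point $\xi\in\mathcal X$. Let $\omega\in\Lambda^d\bar A$ be the wedge product of the basis vectors.

We claim that the orbit closure of $(\xi,\omega)$ in $\mathcal X\oplus\Lambda^d\bar A$ misses $\mathcal X\oplus0$. A one-parameter subgroup $\chi$ grades $\bar A$ and the $V_i$ by weights. Filter these spaces by the sums of the weight spaces of weight at least $j$. If $\lim_{z\to0}\chi(z)\xi$ exists, then the $h_j$ preserve the filtrations and $\bar A^j\bar V^k\subseteq\bar V^{j+k}$. By Proposition 4, $\chi(z)\omega=z^{\deg\bar A}\omega$ does not tend to $0$. This proves the claim.

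Invariants separate disjoint closed $G$-stable sets. So there is a $G$-invariant polynomial $P$ that vanishes on $\mathcal X\oplus0$ and has $P(\xi,\omega)\neq0$. Passing to a homogeneous component, we may assume that $P$ is homogeneous of degree $k\ge1$ in its second argument. Then
$$(\xi',x_1,\dots,x_d)\mapsto P(\xi',x_1\wedge\dots\wedge x_d)$$
is a $G$-invariant on $\mathcal X\oplus\bar A^{\oplus d}$. At $\xi'=\xi$ it is a nonzero multiple of $\det^k$.

By the first fundamental theorem for general linear groups, this invariant is a linear combination of complete contractions of copies of the $x_j$ and of the components of $\xi'$. Consider one contraction at $\xi'=\xi$. The $\bar A$-indices form cycles and paths. A cycle gives a scalar, namely the trace on $\bar A$ of an element of $H$. A path feeds some $hx_j$ into a copy of some $\pi_i\rho$. The $V_i$-indices form cycles, which give traces on $V_i$ of products of letters and operators from $H$. So every contraction belongs to $R^T$. ∎

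## 5. Growth of the trace algebra

Let $\lambda\vdash n$ have at most $d$ rows, and put
$$L(\lambda)=n-d\lambda_d,\qquad\Delta(\lambda)=\prod_{1\le i<j\le d}(\lambda_i-\lambda_j+j-i).$$
With $l_i=\lambda_i+d-i$ and $n'=n+d(d-1)/2$, the Young–Frobenius formula reads
$$f^\lambda=\Delta(\lambda)\,\frac{n!}{n'!}\binom{n'}{l_1,\dots,l_d}.$$
The number $\max_i|\lambda_i-n/d|$ lies between $L(\lambda)/d$ and $L(\lambda)$. The usual Gaussian estimates for multinomial coefficients, which follow from Stirling's formula, therefore give
$$f^\lambda\le Cd^nn^{-(d^2-1)/2}\Delta(\lambda)\exp\bigl(-cL(\lambda)^2/n\bigr), \tag{6}$$
$$f^\lambda\asymp d^nn^{-(d^2-1)/2}\Delta(\lambda)\qquad\text{uniformly for }L(\lambda)=O(\sqrt n). \tag{7}$$

**Proposition 6.** *Let $T$ be dominant, and write $R_n^T\cong\bigoplus_{\lambda\vdash n} m_\lambda[\lambda]$. Only partitions with at most $d$ rows occur, and $\sum_{\lambda\vdash n}m_\lambda$ is polynomially bounded. There are $\gamma_T\in\frac12\mathbb Z$ and $k_T\ge1$ such that*

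* *$\dim R_n^T\le Cn^{\gamma_T}d^n$ for all $n\ge1$;*
* *$\dim R_n^T\ge c\,n^{\gamma_T}d^n$ for all large $n$ divisible by $k_T$.*

*Proof.* The algebra $R^T$ consists of polynomial functions of variables in $\bar A$, and it is stable under linear substitutions of the variables. By Schur–Weyl duality, only partitions with at most $d$ rows occur. Moreover, $m_\lambda$ is the dimension of the space of $GL_d$-highest weight vectors of weight $\lambda$ among the elements of $R^T$ in the variables $x_1,\dots,x_d$.

Fix a monomial order on the polynomials in the $d^2$ coordinates of $x_1,\dots,x_d$. Let $\Sigma\subseteq\mathbb Z_{\ge0}^{d^2}$ be the set of leading exponents of all these nonzero highest weight vectors. It is a semigroup. The weight $\lambda(\sigma)$ is the multidegree in $x_1,\dots,x_d$, so it is linear in $\sigma\in\Sigma$. We have
$$m_\lambda=\#\{\sigma\in\Sigma:\lambda(\sigma)=\lambda\}.$$
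By Proposition 5, $\Sigma$ contains a positive multiple of the leading exponent $\sigma_*$ of $\det$.

Let $\kappa\ge1$ be the dimension of the real span of $\Sigma$. Let $\beta$ be the number of pairs $i<j$ for which $\lambda_i-\lambda_j$ is not identically zero on $\Sigma$. Define
$$\gamma_T=(\kappa+\beta-d^2)/2.$$

*Upper bound.* A highest weight vector of weight $\lambda$ in the polynomial ring of $d\times d$ matrices is divisible by $\det^{\lambda_d}$. Hence each $\sigma\in\Sigma$ of total degree $n$ with $L(\lambda(\sigma))\le L$ is within distance $2L$ of $(n/d)\sigma_*$. These integer points lie in an affine space of dimension $\kappa-1$, so there are $O((L+1)^{\kappa-1})$ of them. Taking $L=n$ gives the polynomial bound on $\sum m_\lambda$.

Each of these points has $\Delta(\lambda(\sigma))=O((L+1)^\beta)$. Summing (6) over the ranges $(j-1)\sqrt n\le L(\lambda)<j\sqrt n$ gives
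$$\dim R_n^T\le Cd^nn^{-(d^2-1)/2}\sum_{j\ge1}(j\sqrt n)^{\kappa-1+\beta}e^{-c(j-1)^2}=O(n^{\gamma_T}d^n).$$

*Lower bound.* Choose linearly independent $\sigma_0,\dots,\sigma_{\kappa-1}\in\Sigma$, with $\sigma_0$ a multiple of $\sigma_*$. Replacing them by multiples, assume that they have the same total degree $k_T$. For large $n$ divisible by $k_T$, consider the integer combinations
$$\sigma=\sum_l\alpha_l\sigma_l,\qquad \sqrt n\le\alpha_l\le2\sqrt n\ \ (l\ge1),\qquad \alpha_0=n/k_T-\sum_{l\ge1}\alpha_l.$$
These are at least $c\,n^{(\kappa-1)/2}$ distinct elements of $\Sigma$ of degree $n$, and they have $L(\lambda(\sigma))=O(\sqrt n)$.

Each of the $\beta$ differences $\lambda_i-\lambda_j$ is nonnegative on $\Sigma$ and zero at $\sigma_0$. So it is positive at some $\sigma_l$ with $l\ge1$. Hence $\Delta(\lambda(\sigma))\ge n^{\beta/2}$, and (7) gives the lower bound. ∎

## 6. The sequence $w_n$ is almost monotone

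The next result lets us pass from an arithmetic progression to all $n$ without losing a power of $n$.

**Proposition 7.** *There is $u_0$ such that, for each $u\ge u_0$, there is a constant $C_u$ with $w_n\le C_uw_{n+u}$ for all $n\ge p$.*

*Proof.* Choose $a\in A$ as follows. In the associative case, $a$ is the identity of a Wedderburn complement to the radical of $A$. In the Lie case, $a$ is a regular element. Let $\theta:A\to A$ be left multiplication by $a$, which is $\operatorname{ad}a$ in the Lie case.

Let $A=A_0\oplus A_1$ be the Fitting decomposition, with $\theta$ nilpotent on $A_0$ and invertible on $A_1$. These subspaces need not be $H$-stable. The quotient of $A$ by any ideal containing $A_1$ is nilpotent. Indeed, it is an image of the radical in the associative case, and of the Cartan subalgebra $A_0$ in the Lie case.

We will use the following consequence of the module algebra rule. Substituting $\theta^kx_j$ for $x_j$ in an element of $W_m$ gives an element of $W_{m+k}$ with its last $k$ variables set equal to $a$.

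Let $W_n^0$ be the space of restrictions of elements of $W_n$ to $A_0^{\otimes n}$.

**Step 1: $w_n\le w_{n+u}+\dim W_n^0$ for all $u\ge1$.** Write $A^{\otimes n}=A_0^{\otimes n}\oplus Y$, where $Y$ is the sum of the other tensor products of copies of $A_0$ and $A_1$. Let $\theta_j$ be $\theta$ acting on the $j$-th factor, and put $\Theta=\sum_jz_j\theta_j^u$ with $z_j\in F$.

The eigenvalues of $\Theta$ on $Y$ have the form $\sum_jz_j\alpha_j^u$, where the $\alpha_j$ are eigenvalues of $\theta$, not all zero. So we can choose the $z_j$ to make $\Theta$ invertible on $Y$. The linear map $g\mapsto g\circ\Theta$ on $W_n$ has rank at most $w_{n+u}$. Elements of its kernel vanish on $Y$, so the kernel embeds in $W_n^0$.

**Step 2.** Put
$$I=B\rho(A_1)B,\qquad e=\sum_{K_i\ne A}e_i,\qquad e'=1-e.$$
*We claim that $eBe'\subseteq I$, and that $eV\subseteq\rho(A)^uV$ for all $u$.*

The subspace $\rho(A)^uV$ is a $B$-submodule, and $\rho(A)$ acts nilpotently on the quotient. So every composition factor $V_i$ of the quotient has $K_i=A$. Hence the idempotent $e$ kills the quotient, which proves the second assertion.

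For the first, let $E\subseteq B/I$ be the algebra generated, without adjoining $1$, by the image of $\rho(A)$. Let $E^\infty=E^k$ for large $k$. We show that $E^\infty$ has an identity element $z$, possibly zero, that commutes with $E$.

The image of $A$ in $B/I$ is nilpotent. In the associative case this gives $E^\infty=0$. In the Lie case, $B/I$ is a direct sum of generalized weight spaces for this nilpotent Lie algebra, acting by left multiplication. Choose $b\in A$ on which no nonzero weight vanishes. The projection onto the sum of the nonzero weight spaces is then given by a polynomial in $\rho(b)$, which can be chosen divisible by any power of $\rho(b)$. So it is left multiplication by an element $z\in E^\infty$ that commutes with $E$. Engel's theorem gives $E^\infty(1-z)=0$.

The formula $h\cdot v=h_{(1)}vS(h_{(2)})$ makes $B/I$ an $H$-module algebra, and $E^\infty$ is stable under this action. Hence
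$$h\cdot z=(h\cdot z)z=h_{(1)}\cdot\bigl(z\,(S(h_{(2)})\cdot z)\bigr)=h_{(1)}\cdot\bigl(S(h_{(2)})\cdot z\bigr)=\varepsilon(h)z.$$
It follows that $hz=(h_{(1)}\cdot z)h_{(2)}=zh$. So $z$ is central in $B/I$.

On a simple $B/I$-module $V_i$, the element $z$ acts as $0$ if $K_i=A$. Otherwise $\rho(A)V_i=V_i$, and $z$ acts as $1$. Thus $z$ and the image of $e$ are commuting idempotents with nilpotent difference, so they are equal. Therefore $e$ is central modulo $I$, and $eBe'\subseteq I$.

**Step 3: a constant from $A_1$ gains a factor $n$.** Fix $b_1,\dots,b_m\in A$ with $b_1\in A_1$. Let $X$ be the space of restrictions to $A_0^{\otimes(n-1)}$ of the functions
$$g(x_1,\dots,x_{n-1},b_1,\dots,b_m),\qquad g\in W_{n-1+m}.$$
*We claim that $n\dim X\le w_{n+u}$ whenever $k=u+1-m\ge\dim A$.*

We have $\theta^kA_0=0$, and $b_1=\theta^kb$ for some $b\in A_1$. For $1\le j\le n$ put
$$g_j=g(x_1,\dots,\widehat{x_j},\dots,x_n,\theta^kx_j,b_2,\dots,b_m).$$
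All these functions are obtained from $W_{n+u}$ by setting the last $u$ variables equal to $a,\dots,a,b_2,\dots,b_m$. So they span a space of dimension at most $w_{n+u}$.

Now set $x_j=b$ and restrict the other variables to $A_0$. This sends $g_j$ to the element of $X$ defined by $g$, and it kills $g_i$ for $i\ne j$. So the span maps onto $X^{\oplus n}$, which proves the claim.

**Step 4: $\dim W_n^0\le C_uw_{n+u}$ for large $u$.** It suffices to bound the span of the functions $y_1\cdots y_nv$ on $A_0^{\otimes n}$, where $v\in V$ and the $y_k$ are letters in distinct variables. For every letter $y$, the function $e'ye'$ takes values in $J$. So for $n\ge p$,
$$y_1\cdots y_nv=y_1\cdots y_nev+\sum_{k=n-p+1}^ny_1\cdots y_{k-1}(ey_ke')(e'y_{k+1}e')\cdots(e'y_ne')v.$$
Since $eV\subseteq\rho(A)^uV$, the first terms span a space of dimension at most $C_uw_{n+u}$.

In the other terms, expand $ey_ke'$ in a basis of $I$, using Step 2. Each resulting term is the product of a linear form in one variable and a monomial in the other $n-1$ variables, applied to $v$. This monomial has a bounded number of constants, one of which lies in $I$.

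Expand the constants as in Lemma 1(a), using a basis adapted to $A_0\oplus A_1$. The restricted monomials then lie in a sum of boundedly many spaces $X$ as in Step 3, with $m$ bounded independently of $n$ and $u$. There are $n$ choices for the distinguished variable. By Step 3, for large $u$ these terms span a space of dimension at most $Cw_{n+u}$.

Together with Step 1, this proves the proposition. ∎

## 7. Proof of Theorems A and B

We use two facts about $k\times k$ matrices in characteristic $0$; see [P, §§3–4].

**(T1)** A product $\operatorname{tr}(Y_1)\cdots\operatorname{tr}(Y_{k+1})$ is a linear combination of products of at most $k$ traces of products of the $Y_j$, with each $Y_j$ occurring once. This is the fundamental trace identity.

**(T2)** There is $N_k$ such that every product $Y_1\cdots Y_m$ is a linear combination of multilinear expressions $\operatorname{tr}(M_1)\cdots\operatorname{tr}(M_l)M_0$. Here the $M_i$ are products of the $Y_j$, and $M_0$ has length at most $N_k$.

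### Lower bound

Fix a dominant set $T$ and put $s=s_T$. Choose $\lambda\vdash m$ with tail $s$ such that $[\lambda]$ occurs in $G_m(T,0)$. Let $q$ be maximal such that $[\lambda]$ occurs in $G_m(T,q)$, and let $z_\lambda\in FS_m$ be the central idempotent of $\lambda$. One of the monomials $w$ that span $G_m(T,q)$ satisfies
$$g:=z_\lambda w\ne0,\qquad\text{while}\qquad z_\lambda G_m(T,q+1)=0.$$

For each $i\in T$, mark one factor $e_i$ of $w$. Suppose that $u_i\in B$ and $u_i\equiv\alpha_ie_i\pmod J$, with $\alpha_i\in F$. Replace each marked $e_i$ by $e_iu_i$, and call the result $w'$. Then $w'-(\prod\alpha_i)w\in G_m(T,q+1)$, so
$$z_\lambda w'=\Bigl(\prod_{i\in T}\alpha_i\Bigr)g. \tag{8}$$
If the $E_{kl}$ are the matrix units of $B_i$, then for all $b\in B$,
$$\sum_{k,l}E_{kl}\,b\,E_{lk}\equiv\operatorname{tr}(\pi_i(b))\,e_i\pmod J. \tag{9}$$

By (T1), $R_n^T$ is spanned by products $\varphi$ that contain at most $\dim V_i$ traces of words on $V_i$, for each $i\in T$. Take such a $\varphi$, in $n$ variables distinct from those of $g$. Let $u_i$ be the product of the left-hand sides of (9) over the corresponding words $b$, or $u_i=e_i$ if there are none. Applying (8) at each value of the new variables gives $\varphi g=z_\lambda w'$. Hence:

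> For every $\varphi\in R_n^T$, the function $\varphi g$ is a linear combination of monomials whose number of constants is bounded independently of $n$.

If $s>0$, then $g\notin\Phi_m(K_T,s-1)$ by Lemma 1(b). So $g$ is nonzero at a tuple with $s$ entries in $K_T$, and this holds trivially for $s=0$ as well. Fixing the other $m-s$ entries gives a function $g_0$ of $s$ variables that is nonzero at some tuple $\mathbf b$ of elements of $K_T$.

For $I\subseteq\{1,\dots,n+s\}$ with $|I|=s$, let $x_I$ be the tuple of variables indexed by $I$, in increasing order, and let $I^c$ be the complement. Consider the map
$$\bigoplus_{|I|=s}R_n^T\to\operatorname{Hom}(A^{\otimes(n+s)},B),\qquad(\varphi_I)\mapsto\sum_I\varphi_I(x_{I^c})\,g_0(x_I).$$
An element of $R_n^T$ vanishes as soon as one argument lies in $K_T$. So setting $x_I=\mathbf b$ leaves only the term $\varphi_I\,g_0(\mathbf b)$, and the map is injective. Lemma 1(a) gives
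$$\binom{n+s}{s}\dim R_n^T\le C\sum_{j\le N'}w_{n+s+j}.$$

Put $u_1=u_0+s+N'$. By Propositions 6 and 7, for each fixed $u\ge u_1$,
$$w_{n+u}\ge c\,n^{s_T+\gamma_T}d^n\qquad\text{for all large }n\text{ divisible by }k_T.$$
Taking $u=u_1,\dots,u_1+k_T-1$ covers all residue classes. Hence $w_n\ge c\,n^{s_T+\gamma_T}d^n$ for all large $n$.

### Upper bound

Insert $1=\sum e_i$ on both sides of every letter of a word $y_1\cdots y_nh$. This writes the word as a sum of terms
$$e_{i_0}y_1e_{i_1}\cdots y_ne_{i_n}h.$$
Let $U_n(T)$ be the span of all such terms with $\{i_0,\dots,i_n\}=T$. It is an $S_n$-submodule of $G_n(T,0)$, and it is zero unless $T$ is linked. We have $w_n\le\sum_T\dim U_n(T)$.

Expand the letters as in the proof of Lemma 1(c). In a nonzero summand, fewer than $p$ letters are replaced by their $J$-components. The remaining letters form at most $p$ runs $\pi_i(y_k)\pi_i(y_{k+1})\cdots\pi_i(y_l)$, each with $i\in T$. In particular, $U_n(T)\subseteq\Phi_n(K_T,p-1)$. If $T$ is linked but not dominant, this gives $\dim U_n(T)=O(n^p(d-1)^n)$, which is negligible.

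Now let $T$ be dominant, and apply (T2) to each run. Each summand becomes a combination of functions $\varphi(x_{I^c})g(x_I)$. Here $|I|\le N$ for a constant $N$, $\varphi\in R^T_{n-|I|}$, and $g$ is a multilinear $B$-valued function. Thus $U_n(T)$ is a subquotient of the direct sum of boundedly many copies of
$$\bigoplus_{j\le N}\operatorname{Ind}_{S_{n-j}}^{S_n}R_{n-j}^T.$$
All constituents of $U_n(T)$ have tail at most $s_T$. The branching rule therefore gives
$$\dim U_n(T)\le C\sum_{j\le N}\ \sum_{\mu\vdash n-j}m_\mu\sum_\lambda f^\lambda, \tag{10}$$
where the $m_\mu$ are as in Proposition 6. In the last sum, $\lambda\vdash n$ runs over the boundedly many partitions that contain $\mu$ and have tail at most $s_T$.

Adding a box to row $i$ of a partition $\nu$ with a bounded number of rows multiplies $f^\nu$ by at most $C(|\nu|+1)/(\nu_i+1)$. This follows from the Young–Frobenius formula, because each factor of the Vandermonde product at most doubles. There are two cases.

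* Suppose $\mu_d\ge n/(2d)$. Each added box in the first $d$ rows contributes a factor $O(1)$. There are at most $s_T$ other added boxes, each contributing $O(n)$. So $f^\lambda\le Cn^{s_T}f^\mu$. By Proposition 6, these $\mu$ contribute $O(n^{s_T+\gamma_T}d^n)$ to (10).
* Suppose $\mu_d<n/(2d)$. Then $L(\mu)\ge n/2-N$ and $f^\lambda\le Cn^Nf^\mu$. By (6) and the polynomial bound on $\sum m_\mu$, these $\mu$ contribute $O(d^ne^{-cn})$.

Hence $w_n\le Cn^td^n$, which proves Theorem B. Theorem A follows by the reduction in Section 2. Its bounds extend to all $n\ge1$ because $c_n^H(A)>0$ when $A$ is not nilpotent. ∎

**Example.** Let $A$ be the algebra of upper triangular $2\times2$ matrices, with $H=F$. The dominant set consists of the two diagonal components, so $d=2$. Here $\dim R_n^T=2^n$, so $\gamma_T=0$. Also $s_T=1$, because $J^2=0$ and the standard polynomial of degree $3$ takes the value $e_{12}$. Theorem B gives $c_n(A)\asymp n2^n$, in agreement with the known formula $c_n(A)=2^{n-1}(n-2)+2$.

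## 8. Proof of the Corollary

(1) For dominant $T$, the ideal $K_T$ is proper and $H$-stable. So $K_T=0$ and $d=\dim A$.

(2) Let $B^0\subseteq B$ be the unital algebra generated by $\rho(A)$. Let $J^0,e_j^0,K_j^0,d^0$ be the data of Section 2 for the trivial Hopf algebra. Then $d^0$ is the ordinary exponent, and $d^0\le d$ because $c_n(A)\le c_n^H(A)$.

The Lie algebra $\mathfrak g$ acts on $B^0$ by derivations, through commutators. In characteristic $0$ the radical $J^0$ is stable under derivations. So is each ideal $Q_j=B^0e_j^0B^0$, because $Q_j^2=Q_j$. Consequently $BJ^0=J^0B$ and $BQ_j=Q_jB$.

It follows that $J^0V_i$ and $Q_jV_i$ are $B$-submodules of $V_i$. The first is zero, so $V_i$ is a semisimple $B^0$-module with isotypic components $Q_jV_i$. Since $V_i$ is simple over $B$, it is isotypic, of some type $j(i)$. Hence $K_i=K^0_{j(i)}$.

The ideal $Q_{j(i)}B$ acts nontrivially on $V_i$, so it contains $e_i$ modulo $J$. Since $e_i$ is idempotent and $J$ is nilpotent, it contains $e_i$. If $T$ is linked, then for a suitable ordering of $T$,
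$$0\ne e_{i_1}B\cdots Be_{i_k}\subseteq Q_{j(i_1)}\cdots Q_{j(i_k)}B.$$
So the set $j(T)$ is linked for $B^0$, and $K_T=K^0_{j(T)}$. By (2), $d\le d^0$. ∎
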